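\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assp}{Assumption}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Se}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\ca}{\check\alpha}

\title{A Comparison Principle for Delay Feedback Control of Switching
Diffusion Systems Based on Discrete Time Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a switching diffusion system whose feedback control uses
discrete-time observations of the state and the mode and acts after a time
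lag. We show that the controlled system is dominated, up to an explicit
factor caused by rotation, by the positive solution of one scalar linear
delay equation. Hence, under a Khasminskii-type condition of order $p>2$, it
is exponentially stable almost surely and in every moment up to order $p$,
and stable in $H_\infty$, whenever the stationary mean of the gain exceeds
that of the growth rate and the sampling period and the lag are small. This
removes both the polynomial growth condition and the spectral condition from
a theorem of Li, Mao, Mukama and Yuan. For scalar systems our bounds on the
sample and moment Lyapunov exponents are exact for each sampling period and
lag in an explicit range. In higher dimensions the worst sample exponent is
determined to second order. We also show that, under the Khasminskii-type
condition, every Lipschitz feedback that stabilizes exponentially in
continuous time tolerates fast sampling and a small lag.
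\end{abstract}

\noindent{\it Keywords:} Markov chain; delay feedback control; discrete-time
observations; comparison principle; exponential stability; Lyapunov exponent

\noindent{\it AMS:} 60H10; 93D15; 60J27; 34K50

\section{Introduction}

A switching diffusion system (SDS) couples a diffusion with a Markov chain
that selects its coefficients. It is a standard model for noisy plants whose
structure changes abruptly \cite{MY}. Suppose that the SDS
\begin{equation}\label{sds}
dx(t)=f(x(t),r(t),t)dt+g(x(t),r(t),t)dB(t)
\end{equation}
in $\RR^n$ is unstable. Here $B$ is a Brownian motion and $r$ is a finite
Markov chain with generator $\Gamma$ and stationary distribution $\pi$. The
classical remedy is a feedback $u$ that makes
\begin{equation}\label{csds}
dz(t)=[f(z(t),r(t),t)+u(z(t),r(t),t)]dt+g(z(t),r(t),t)dB(t)
\end{equation}
stable. Mao \cite{Mao13} proposed to observe the state only once every $\tau$
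units of time. Shao \cite{Shao} and Shao and Xi \cite{SX} studied mean square
and almost sure stability when the mode is sampled too. Li, Mao, Mukama and
Yuan \cite{LMMY} added a response lag $\tau_0\ge0$, which gives the delay
controlled SDS (DCSDS)
\begin{equation}\label{dcsds}
dx(t)=[f(x(t),r(t),t)+u(x(\delta(t)),r(\delta(t)),t)]dt+g(x(t),r(t),t)dB(t),
\end{equation}
where $\delta(t)=[t/\tau]\tau-\tau_0$. We write $h=\tau+\tau_0$.

Their main result \cite[Theorem 4.3]{LMMY} concerns $u(x,i,t)=-\alpha_ix$ and
the Khasminskii-type condition
\begin{equation}\label{khas}
x^Tf(x,i,t)+\frac{p-1}2|g(x,i,t)|^2\le A_i|x|^2-\bar B|x|^\theta,
\qquad \bar B>0,\ \theta>2.
\end{equation}
If $\pi\alpha>\pi A$ and $h$ is small, it gives exponential stability in the
moments of orders $2$ and $p\wedge\theta$, under two further hypotheses. One
is the growth condition
\begin{equation}\label{poly}
|f|\le K(|x|+|x|^{q_1}),\quad |g|\le K(|x|+|x|^{q_2}),\quad
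1\le q_1,q_2\le \tfrac p2\wedge(\theta-1).
\end{equation}
The other is the spectral condition $\bar\Lambda(2)<0$, where
$\bar\Lambda(\nu)$ is the largest real eigenvalue of
$\Gamma+\nu\,\mathrm{diag}(A-\alpha)$.

Highly nonlinear systems have also been treated by other Lyapunov functionals
\cite{Fei,LM}, by the Razumikhin technique \cite{XM}, and recently with
intermittent control and sampled modes \cite{Lan}. Some of these works allow
delays in the plant, which we do not. They rely on polynomial growth and on
Lyapunov criteria of order at least two. Hu, Liu, Deng and Mao \cite{Hu}
proved that exponential stability of \eqref{csds} in any moment survives a
small delay if $f,g,u$ are globally Lipschitz. For superlinear coefficients,
Sun et al.\ \cite{Sun} and Wang et al.\ \cite{Wang} need neither \eqref{khas}
nor \eqref{poly}, but they obtain stability only with high probability, for a
sampling period or delay that depends on the size of the initial value.

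We compare \eqref{dcsds} with the scalar equation
\begin{equation}\label{model}
\dot y(t)=A_{r(t)}y(t)-\alpha_{r(\delta(t))}y(\delta(t)),
\end{equation}
which has the same sampling period and lag. Apart from rotation, every
departure of the plant from \eqref{model} dissipates energy. We construct a
functional in which this dissipation absorbs the resulting error in the
delayed feedback. Our main contributions are the following.
\begin{itemize}
\item Under \eqref{khas} with $p>2$, the inequality $\pi\alpha>\pi A$ alone
gives, for small $h$, exponential stability almost surely and in all moments
of order $q\in(0,p]$, and stability in $H_\infty$ (Theorem \ref{main}). This
fails if $\pi\alpha<\pi A$ (Theorem \ref{lower}).
\item For $n=1$ and every $(\tau,\tau_0)$ in an explicit range, we find the
worst sample and moment Lyapunov exponents exactly, and hence a necessary and
sufficient condition for stabilizing the whole class (Corollary \ref{exact}).
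For $n\ge2$ and a given bound on rotation, we find the worst sample exponent
up to $o(h^2)$ (Theorem \ref{planar}).
\item Our bound on $h$ depends on $\Gamma$ only through $\pi$. In the two
cases of the example in \cite{LMMY} it is larger by factors of $23$ and $737$.
\item Under \eqref{khas}, the conclusion of \cite{Hu} holds for locally
Lipschitz $f,g$ and sampled, delayed observations. It holds with probability
one and for all initial values (Theorem \ref{general}).
\end{itemize}
The numerical constants in the explicit range are not optimal, and we do not
determine the stability region outside that range. Example \ref{fail} shows
that for large $h$ it is no longer governed by \eqref{model}.

Section \ref{s2} fixes notation and studies \eqref{model}. Section \ref{s3}
proves the comparison principle for a class that contains all scalar systems
satisfying \eqref{khas} and the systems stabilized in \cite{LMMY}. Section
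\ref{s4} treats highly nonlinear systems with no growth condition. Section
\ref{s5} gives examples.

\section{Preliminary}\label{s2}

We write $|\cdot|$ for the Euclidean and trace norms, and
$\pi c=\sum_i\pi_ic_i$. The chain $r$ on $\Se=\{1,\dots,N\}$ is right
continuous, irreducible and independent of the $m$-dimensional Brownian
motion $B$. Let $\{\mathcal F_t\}$ be the augmented filtration of $(B,r)$, and
let $\E_{\mathcal G}$ denote conditional expectation given the whole path of
$r$. The letter $C$ denotes a nonrandom constant that may change from line to
line.

The functions $f,g,u$ are Borel and vanish at $x=0$. Uniformly in $(i,t)$, $f$
and $g$ are locally Lipschitz in $x$ and $u$ is globally Lipschitz in $x$.
Except in Lemmas \ref{apriori} and \ref{upgrade} and in Section \ref{s43}, we
take
\[
u(x,i,t)=-\alpha_ix,\qquad \alpha_i\ge0,\qquad \ca:=\max_i\alpha_i>0 .
\]
The initial data are $x(t)=x_0\ne0$ and $r(t)=i_0$ for $t\le0$. Put
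\[
\cL=\limsup_{t\to\infty}\frac1t\log|x(t)|,\qquad
\cL_q=\limsup_{t\to\infty}\frac1t\log\E|x(t)|^q .
\]
As in \cite{LMMY}, exponential stability means that the relevant exponent is
negative for all initial data.

\begin{assp}\label{A1}
There are $p\ge2$ and real numbers $A_i$ such that, for all $(x,i,t)$,
\[
D(x,i,t):=A_i|x|^2-x^Tf(x,i,t)-\frac{p-1}2|g(x,i,t)|^2\ge0 .
\]
\end{assp}

\begin{lem}\label{apriori}
Under Assumption \ref{A1}, DCSDS \eqref{dcsds} has a unique global solution.
For each $T>0$ there is $C_T$, independent of $\tau$ and $\tau_0$, such that
for all $t_0\ge0$ and $R>0$,
\[
\sup_{t_0\le t\le t_0+T}\E|x(t)|^p
+R^p\,\PP\Big(\sup_{t_0\le t\le t_0+T}|x(t)|\ge R\Big)
\le C_T\sup_{t_0-h\le s\le t_0}\E|x(s)|^p .
\]
The same holds conditionally on $\mathcal F_{t_1}$ for $t_1\le t_0$, and for
\eqref{csds} with $h=0$.
\end{lem}

\begin{proof}
A unique local solution is constructed one sampling interval at a time. The
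It\^o formula and the Young inequality give a constant $c_0\ge0$ and a local
martingale $M$ with
\begin{equation}\label{itop}
d|x(t)|^p\le\big[c_0|x(t)|^p-p|x(t)|^{p-2}D+|x(\delta(t))|^p\big]dt+dM(t).
\end{equation}
Let $\varsigma=\inf\{t\ge t_0:|x(t)|\ge R\}$ and
$\phi(t)=\sup_{t_0-h\le s\le t}\E|x(s\wedge\varsigma)|^p$. Then
$\phi(t)\le\phi(t_0)+(c_0+1)\int_{t_0}^t\phi(s)ds$. The Gronwall inequality
gives the tail bound and excludes explosion. Letting $R\to\infty$ gives the
moment bound.
\end{proof}

We turn to the comparison equation. Throughout,
\[
\bar A=\max_i|A_i|,\qquad \bar b=\tfrac98\ca e^{\bar Ah},\qquad
\ep=\bar bh,\qquad \ell(t)=t-\delta(t)\in[0,h).
\]
The next lemma is a version of the classical construction of positive
solutions for small delays \cite{Driver,GL}.

\begin{lem}\label{positive}
Let $\ep\le1/16$. Let $a,\beta$ be bounded Borel functions with
$a\ge-\bar A-1/(20h)$ and $0\le\beta\le\ca$. Then the solution of
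\[
\dot y(t)=a(t)y(t)-\beta(t)y(\delta(t)),\qquad y(t)=1\ \ (t\le0),
\]
is positive, and $b(t):=\beta(t)y(\delta(t))/y(t)\le\bar b$. If $\tilde y$
corresponds to another such function $\tilde a$ and the same $\beta$, then
\begin{equation}\label{perturb}
|\log\tilde y(t)-\log y(t)|\le2\int_0^t|a-\tilde a|\,ds .
\end{equation}
\end{lem}

\begin{proof}
While $y>0$ we have $\dot y=(a-b)y$, and
$\phi(t)=\sup_{t-h\le s\le t}y(s)/y(t)$ is continuous with $\phi(0)=1$. As long
as $\ca\phi\le\bar b$ we have $b\le\bar b$, and therefore
$\phi\le e^{\bar Ah+1/20+1/16}<\bar b/\ca$. By continuity this persists, and
$y$ never vanishes. Moreover,
\begin{equation}\label{char}
b(t)=\beta(t)\exp\int_{\delta(t)\vee0}^t(b-a)\,ds .
\end{equation}
Since $|e^{v}-e^{v'}|\le(e^v\vee e^{v'})|v-v'|$, we get
$|b-\tilde b|(t)\le\bar b\int_{(t-h)\vee0}^t(|b-\tilde b|+|a-\tilde a|)ds$.
Integration gives
$(1-\ep)\int_0^t|b-\tilde b|ds\le\ep\int_0^t|a-\tilde a|ds$, and
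\eqref{perturb} follows.
\end{proof}

From now on $a(t)=A_{r(t)}$ and $\beta(t)=\alpha_{r(\delta(t))}$, so that $y$
solves \eqref{model}. For $\ep\le1/16$ and $c,\nu\ge0$ define
\[
y_c(t)=y(t)\exp\Big(c\int_0^tb\ell^2ds\Big),\qquad
\Lambda_c(\nu)=\limsup_{t\to\infty}\frac1t\log\E\,y_c(t)^\nu .
\]
The time averages of $\ell$ and $\ell^2$ are $\bar\ell_1=\tau_0+\tau/2$ and
$\bar\ell_2=\tau_0^2+\tau\tau_0+\tau^2/3$. For the counterpart of the next
lemma without sampling or delay, see \cite{BGM}.

\begin{lem}\label{exponents}
Let $\ep\le1/16$ and $c\ge0$. The limit
$\lambda_c=\lim_{t\to\infty}t^{-1}\log y_c(t)$ exists a.s., is nonrandom and
does not depend on $i_0$. If $\lambda_c<0$, then $\Lambda_c(\nu)<0$ for all
small $\nu>0$. If $ch^2\le1$, then
\begin{equation}\label{lambound}
\lambda_c\le\pi A-(1-ch^2)e^{-\bar Ah}\,\pi\alpha .
\end{equation}
As $h\to0$, uniformly for $A$, $c$ and $\nu$ in bounded sets,
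\begin{gather}
\lambda_0=\pi A-\pi\alpha+\bar\ell_1\sum_i\pi_i\alpha_i(A_i-\alpha_i)+O(h^2),
\label{exp1}\\
\lambda_c=\lambda_0+c\,\bar\ell_2\,\pi\alpha+O(h^3),\qquad
\Lambda_c(\nu)=\bar\Lambda(\nu)+O(h).\label{exp2}
\end{gather}
\end{lem}

\begin{proof}
Put $S=\log y_c$. Its derivative $a-(1-c\ell^2)b$ is bounded. For
$T\in\tau\mathbb N$, let $S^T$ and $b^T$ be the same functionals of the shifted
chain $r(T+\cdot)$. For $t\ge h$, the functions $b(T+t)$ and $b^T(t)$ satisfy
the same equation \eqref{char}. So their distance $\phi$ obeys
$\phi(t)\le\bar b\int_{t-h}^t\phi\,ds$ for $t\ge h$, and $\phi\le\bar b$ on
$[0,h]$. Hence $\int_0^\infty\phi\,ds\le\ep/(1-\ep)\le1$, and
\begin{equation}\label{add}
|S(T+t)-S(T)-S^T(t)|\le C_0:=1+ch^2 .
\end{equation}
In particular,
\begin{equation}\label{blocks}
\Big|S(kT)-\sum_{j=0}^{k-1}S^{jT}(T)\Big|\le kC_0 .
\end{equation}
Write $\E_\pi$ and $\E_i$ for expectation with the initial law $\pi$ and the
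initial state $i$. By the ergodic theorem, the upper and lower limits of
$S(t)/t$ are a.s.\ within $C_0/T$ of $\E_\pi S(T)/T$. Letting $T\to\infty$
proves the first assertion.

If $\lambda_c<0$, bounded convergence gives a $T$ with $\E_iS(T)+C_0<0$ for
every $i$. Then $\max_i\E_ie^{\nu(S(T)+C_0)}<1$ for small $\nu>0$. So
\eqref{blocks} and the Markov property give $\Lambda_c(\nu)<0$.

By \eqref{char}, $e^{-\bar Ah}\beta\le b\le e^{\bar Ah+\ep}\beta$. The time
averages of $a$, $\beta$ and $\beta\ell^2$ are $\pi A$, $\pi\alpha$ and
$\bar\ell_2\pi\alpha$. This proves \eqref{lambound} and the first part of
\eqref{exp2}. For $t\ge2h$, \eqref{char} also gives
$b(t)=\beta(t)+\beta(t)\int_{\delta(t)}^t(\beta-a)ds+O(h^2)$. With probability
$1-O(h)$ the chain is constant on $[t-2h,t]$. Thus
\[
\E b(t)=\E\beta(t)+\ell(t)\,\E\big[\alpha_{r(t)}(\alpha_{r(t)}-A_{r(t)})\big]
+O(h^2),
\]
and averaging over $t$ gives \eqref{exp1}.

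Finally, let $\mathcal N(t)$ count the jumps of $r$ in $[0,t]$. Then
\[
\Big|S(t)-\int_0^t(A_{r(s)}-\alpha_{r(s)})ds\Big|\le Cht+\ca h\,\mathcal N(t).
\]
By the Feynman--Kac formula,
$\E\exp\big(\nu\int_0^t(A_r-\alpha_r)ds+v\mathcal N(t)\big)$ grows at the rate
of the Perron eigenvalue of the matrix obtained from
$\Gamma+\nu\,\mathrm{diag}(A-\alpha)$ by multiplying its off-diagonal entries
by $e^v$. This eigenvalue is simple, hence smooth in $(A,\nu,v)$. Taking
$v=\pm\nu\ca h$ completes the proof.
\end{proof}

\section{Control of Systems with Limited Rotation}\label{s3}

Assumption \ref{A1} says nothing about the component
$f^\perp=f-(x^Tf)x/|x|^2$ of the drift, which rotates the state. In this
section we bound it as follows.

\begin{assp}\label{A2}
There are $\omega,\kappa\ge0$ such that
$|x|\,|f^\perp(x,i,t)|\le\omega|x|^2+\kappa D(x,i,t)$ for all $x\ne0$ and all
$(i,t)$.
\end{assp}

This holds with $\omega=\kappa=0$ if $n=1$, and with $\omega=K$, $\kappa=0$ if
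$|f|\le K|x|$. Conditions \eqref{khas} and \eqref{poly} together force
$q_1=\theta-1>1$. So they imply $p>2$ and Assumption \ref{A2} with $\omega=K$,
$\kappa=K/\bar B$.

\subsection{Comparison Principle}

We need a substitute for $|X-Y|^2$ whose gradient in $X$ is $O(|X|)$. For
$\eta\in(0,1]$ put
\[
k_0=(1+\eta)^2,\qquad k_1=\frac{2(1+\eta)}\eta,\qquad
k_2=\frac{2(1+\eta)}{2+\eta},\qquad L=\frac{2k_0}\eta ,
\]
so that $1<k_2<k_0\le k_1\le L$. For $X,Y\in\RR^n$ define
\[
Q_1=k_0|X-Y|^2,\qquad Q_2=k_1|X|^2+k_2|Y|^2,\qquad \Psi(X,Y)=Q_1\wedge Q_2 .
\]
Let $Z=k_0(X-Y)$ if $Q_1\le Q_2$, and $Z=k_1X$ otherwise. Let $Z^\perp$ be the
component of $Z$ orthogonal to $X$.

\begin{lem}\label{psi}
We have $\Psi(Y,Y)=0$, and
\begin{gather}
\Psi\ge|X-Y|^2,\qquad |X|^2-|Y|^2+\Psi\ge-\frac{|X|^2}{2\eta},\label{psi1}\\
|Z|\le L|X|,\qquad |Z|^2\le k_1\Psi,\qquad |Z^\perp|^2\le k_0\Psi .\label{psi2}
\end{gather}
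\end{lem}

\begin{proof}
Write $V=X-Y$. Since $1/k_1+1/k_2=1$, we have $Q_2\ge(|X|+|Y|)^2\ge|V|^2$.
Also $|X|^2-|Y|^2+Q_2\ge0$, while
$|X|^2-|Y|^2+Q_1=2X^TV+(k_0-1)|V|^2\ge-|X|^2/(k_0-1)$. This proves
\eqref{psi1}. If $|V|>2|X|/\eta$, then $|Y|<(2+\eta)|V|/2$, and so
\[
Q_2<\tfrac14\big(k_1\eta^2+k_2(2+\eta)^2\big)|V|^2=Q_1 .
\]
Hence $Q_1\le Q_2$ implies $k_0|V|\le L|X|$. The rest of \eqref{psi2} follows
from the definitions.
\end{proof}

For $2\le q<p$ set
\[
\sigma_q=\frac1{1+\kappa}\wedge\frac{p-q}{p+5(q-2)} .
\]

\begin{thm}\label{comparison}
Let Assumptions \ref{A1} and \ref{A2} hold and let $2\le q<p$. If
\begin{equation}\label{range}
18\,\ca h\,e^{\bar Ah}\le\sigma_q ,
\end{equation}
that is, $16\ep\le\sigma_q$, then the solution of DCSDS \eqref{dcsds} satisfies
\begin{equation}\label{comp}
\E_{\mathcal G}|x(t)|^q\le C|x_0|^q\,y_c(t)^q\quad(t\ge0),\qquad
\sup_{t\ge0}\frac{|x(t)|}{y_c(t)}<\infty\quad\text{a.s.}
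\end{equation}
with $c=15\omega^2$. Moreover, for each $c_*>1/2$ there is
$\ep_*\in(0,1/16]$, depending only on $c_*$, such that \eqref{comp} holds with
$c=c_*\omega^2$ whenever $\ep\le\ep_*\sigma_q$.
\end{thm}

\begin{proof}
Since $r$ and $B$ are independent, we may fix the path of $r$. Then
$a,\beta,y,b$ are deterministic. An inequality between differentials means
that the difference of the two sides is a monotone process.

\emph{Step 1: normalization.} Put $X=x/y$, $Y_v=X(\delta(v))$ and
$\Delta(t)=X(t)-Y_t$. Along the solution let $F=(f-ax)/y$, $G=g/y$ and
$\cD=D/y^2$. Then
\begin{equation}\label{dX}
dX=(F+b\Delta)dt+G\,dB,\qquad X^TF=-\cE,\qquad
\cE:=\cD+\frac{p-1}2|G|^2\ge0 ,
\end{equation}
and therefore
\begin{equation}\label{dX2}
d|X|^2=\big(-2\cE+|G|^2+2bX^T\Delta\big)dt+2X^TG\,dB .
\end{equation}
Assumption \ref{A2} reads $|X||F^\perp|\le\omega|X|^2+\kappa\cD$. Splitting $F$
into its radial and orthogonal parts and using \eqref{psi2}, we obtain, for
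any $Y$,
\begin{equation}\label{ZF}
Z^T(F+b\Delta)\le L(\cE+\kappa\cD)+\sqrt\Psi\,U,\qquad
U:=\sqrt{k_0}\,\omega|X|+\sqrt{k_1}\,b|\Delta| .
\end{equation}
This also holds when $X=0$, since then $Z=0$.

\emph{Step 2: the functional.} Let $I(t)=\{v:\delta(v)\le t<v\}\subset(t,t+h)$.
These are the future times at which the control is already determined. By
iteration, the equation
\[
w(t)=1+\int_{I(t)}w(v)b(v)\,dv
\]
has a solution with $1\le w\le1/(1-\ep)$. This is the adjoint weight of linear
small-delay theory \cite{AP,Driver}; integration over pending controls also
appears in Artstein's reduction \cite{Art}. With $\mu=wb$ we have
\begin{equation}\label{mass}
\int_{I(t)}\mu\,dv=w-1\le\ep w,\qquad
J(t):=\int_{I(t)}\mu\ell\,dv\le h\ep w .
\end{equation}
Fix $1<\rho_0<\rho_1$, and put $\gamma=1/\rho_0-1/\rho_1$ and
$\sigma=\rho_1L\ep$. Note that $\ell(v)>0$ for almost every $v$. For
$\delta(v)\le t\le v$ let
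\[
\rho(t,v)=\Big(\frac1{\rho_1}+\gamma\,\frac{t-\delta(v)}{\ell(v)}\Big)^{-1}.
\]
Then $\rho_0\le\rho\le\rho_1$, $\rho(v,v)=\rho_0$ and
$\partial_t\rho=-\gamma\rho^2/\ell(v)$. Define
\begin{align}
H_v(t)&=|X(t)|^2-|Y_v|^2+\rho(t,v)\Psi(X(t),Y_v),\label{H}\\
W(t)&=|X(t)|^2+\int_{I(t)}\mu(v)H_v(t)\,dv .\nonumber
\end{align}
We have $H_v(\delta(v)\vee0)=0$ and $W(0)=|x_0|^2$. By \eqref{psi1},
\eqref{mass} and $1+1/(2\eta)\le L/4$,
\begin{equation}\label{Wlow}
W\ge w\Big(1-\ep-\frac\ep{2\eta}\Big)|X|^2\ge w\Big(1-\frac\sigma4\Big)|X|^2 .
\end{equation}
By \eqref{psi1} again,
\begin{equation}\label{terminal}
H_t(t)\ge2X^T\Delta+(\rho_0-1)|\Delta|^2 .
\end{equation}

\emph{Step 3: the differential of $W$.} For continuous semimartingales
$V_1,V_2$, Tanaka's formula \cite[Chapter VI]{RY} gives
\[
d(V_1\wedge V_2)\le1_{\{V_1\le V_2\}}dV_1+1_{\{V_1>V_2\}}dV_2 .
\]
Apply it to $\rho Q_1$ and $\rho Q_2$. Use \eqref{ZF} and the inequality
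$2\rho\sqrt\Psi\,U-\gamma\rho^2\Psi/\ell\le\ell U^2/\gamma$. This gives
\begin{equation}\label{dH}
dH_v\le d|X|^2+\Big[\rho_1L\big(2\cE+2\kappa\cD+|G|^2\big)
+\frac{\ell(v)}\gamma U^2\Big]dt+2\rho Z^TG\,dB .
\end{equation}
Since each $H_v$ starts from zero,
\[
W(t)=|X(t)|^2+\int_0^\infty\mu(v)\int_0^t1_{\{v\in I(s)\}}dH_v(s)\,dv
-\int_0^t\mu(v)H_v(v)\,dv .
\]
The bound $|\rho Z^TG|\le\rho_1L|X||G|$ is uniform in $v$, so the stochastic
Fubini theorem applies after localization. Using \eqref{mass}, we find
\[
dW\le\Big[w\big(-2\cE+|G|^2\big)+2\mu X^T\Delta-\mu H_t(t)
+\sigma w\big(2\cE+2\kappa\cD+|G|^2\big)+\frac{JU^2}\gamma\Big]dt+\Sigma\,dB,
\]
where
\begin{equation}\label{Sigma}
|\Sigma|\le2w(1+\sigma)|X||G| .
\end{equation}
Now $U^2\le(1+\eta)^3\omega^2|X|^2+(L/\eta)b^2|\Delta|^2$ and
$Jb^2\le\ep^2\mu$. With \eqref{dX} and \eqref{terminal} we arrive at
\begin{equation}\label{dW}
\begin{split}
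dW\le\Big\{&-2w[1-\sigma(1+\kappa)]\cD-w(p-2-p\sigma)|G|^2\\
&-\Big(\rho_0-1-\frac{L\ep^2}{\eta\gamma}\Big)\mu|\Delta|^2
+\frac{(1+\eta)^3\omega^2}\gamma J|X|^2\Big\}dt+\Sigma\,dB .
\end{split}
\end{equation}

\emph{Step 4: a supermartingale.} Suppose that
\begin{equation}\label{param}
\sigma\le\sigma_q,\qquad L\ep^2\le\eta\gamma(\rho_0-1).
\end{equation}
Then the terms in $\cD$ and $\Delta$ in \eqref{dW} are nonpositive. Put
$\bar W=W+|x_0|^2>0$. After division by $\frac q2\bar W^{q/2-1}$, the It\^o
correction for $\bar W^{q/2}$ is
\[
\frac{(q-2)|\Sigma|^2}{4\bar W}\le(q-2)\frac{(1+\sigma)^2}{1-\sigma/4}w|G|^2
\le(q-2)(1+5\sigma)w|G|^2\le(p-2-p\sigma)w|G|^2 .
\]
Here we used \eqref{Wlow}, \eqref{Sigma} and $\sigma\le\sigma_q\le1$. Hence
\[
\bar W(t)^{q/2}\exp\Big(-qc'\int_0^tJ\,ds\Big),\qquad
c':=\frac{(1+\eta)^3\omega^2}{2\gamma(1-\sigma/4)},
\]
is a nonnegative local supermartingale. So its mean is at most its initial
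value, and its paths are a.s.\ bounded. By the Fubini theorem,
\[
\int_0^tJ\,ds\le\int_0^{t+h}\mu\ell^2dv
\le\frac1{1-\ep}\Big(\int_0^tb\ell^2dv+\ep h^2\Big).
\]
Together with \eqref{Wlow}, this proves \eqref{comp} for every
$c\ge c'/(1-\ep)$.

\emph{Step 5: choice of the parameters.} Take $\eta=1$, $\rho_0=9/8$ and
$\rho_1=2$. Then $L=8$, $\gamma=7/18$ and $\sigma=16\ep$. Condition
\eqref{range} implies \eqref{param}, because $8\ep^2\le1/32<7/144$. Also
\[
\frac{c'}{1-\ep}\le
\frac{8\omega^2}{2\cdot\frac7{18}\cdot\frac34\cdot\frac{15}{16}}\le15\omega^2 .
\]
For the last assertion take $\rho_0=1+\eta$ and $\rho_1=1/\eta$, with $\eta$ so
small that $(1+\eta)^3/(2\gamma)<c_*$. If $\ep_*$ is small enough, then
$\ep\le\ep_*\sigma_q$ implies \eqref{param} and $c'/(1-\ep)\le c_*\omega^2$.
\end{proof}

\subsection{Stabilization}

By the conditional Jensen inequality, \eqref{comp} implies
\begin{equation}\label{basic}
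\cL\le\lambda_c\quad\text{a.s.},\qquad
\cL_\nu\le\Lambda_c(\nu)\quad(0<\nu\le q).
\end{equation}
With Lemma \ref{exponents} this gives an explicit criterion.

\begin{thm}\label{explicit}
Let Assumptions \ref{A1} and \ref{A2} hold with $p>2$. If
\begin{equation}\label{crit}
18\,\ca he^{\bar Ah}\le\frac1{1+\kappa}\wedge\frac{p-2}p,\qquad
15\omega^2h^2\le1,\qquad
(1-15\omega^2h^2)e^{-\bar Ah}\pi\alpha>\pi A,
\end{equation}
then $\lambda_{15\omega^2}<0$, and DCSDS \eqref{dcsds} is exponentially stable
almost surely and in all moments of sufficiently small order.
\end{thm}

The quasi-linear systems of \cite[Theorem 3.3]{LMMY}, for which $p=2$, are
covered as well.

\begin{cor}
Let Assumption \ref{A1} hold with $p\ge2$, and let $|f|\vee|g|\le K|x|$. As
$h\to0$, we have $\cL\le\pi A-\pi\alpha+O(h)$ a.s., and
$\cL_\nu\le\bar\Lambda(\nu)+O(h)$ for $0<\nu\le p$.
\end{cor}

\begin{proof}
Assumption \ref{A1} also holds with $p'=p+120p\ca h$ and
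$A_i'=A_i+(p'-p)K^2/2$. For these constants, $\omega=K$, $\kappa=0$ and $q=p$,
condition \eqref{range} holds when $h$ is small. Now use \eqref{basic},
\eqref{exp1} and \eqref{exp2}.
\end{proof}

\subsection{Sharpness}

If $\omega=0$, then $c=0$ and equality holds in \eqref{basic} for $f=A_ix$,
$g=0$. For $\omega>0$, the constant $1/2$ in Theorem \ref{comparison} is
optimal.

\begin{thm}\label{planar}
Fix $n\ge2$, $p>2$, $A$, $\omega$ and $\kappa$. Let $\lambda^*$ be the least
number such that $\cL\le\lambda^*$ a.s.\ for all systems satisfying
Assumptions \ref{A1} and \ref{A2} and all initial data. Then
\[
\lambda^*=\lambda_0+\tfrac12\,\omega^2\,\bar\ell_2\,\pi\alpha+o(h^2)
\qquad(h\to0).
\]
\end{thm}

\begin{proof}
The upper bound follows from Theorem \ref{comparison} and \eqref{exp2}. For the
lower bound let $\ep\le1/16$ and $\omega h\le1$. Identify a plane in $\RR^n$
with $\mathbb C$. Take $g=0$, $x_0=1$, $f=(A_i+\mathrm i\omega)x$ on the plane
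and $f=A_ix$ on its orthogonal complement. By \eqref{dX},
$x(t)=y(t)\exp\int_0^t\xi\,ds$ provided that
\[
\xi(t)=\mathrm i\omega+b(t)\Big(1-\exp\Big(-\int_{\delta(t)\vee0}^t\xi\,ds\Big)\Big).
\]
Consider the bounded Borel functions with $\operatorname{Re}\xi\ge0$ and
$\omega\le\operatorname{Im}\xi\le\omega/(1-\ep)$. For such $\xi$ the integral
equals $P+\mathrm i\Theta$ with $P\ge0$ and
$0\le\Theta\le\omega h/(1-\ep)\le16/15$, so that $\cos\Theta>0$. The right side
has real part $b(1-e^{-P}\cos\Theta)$ and imaginary part
$\omega+be^{-P}\sin\Theta$. It therefore maps this set into itself, and it is
an $\ep$-contraction in the supremum norm. For $t\ge h$ we have
$\Theta\ge\omega\ell(t)$, so the fixed point satisfies
\[
\operatorname{Re}\xi\ge b(1-\cos\omega\ell)\ge c\,b\ell^2,\qquad
c=\tfrac12\omega^2(1-\omega^2h^2/12).
\]
Thus $\cL\ge\lambda_c$, and \eqref{exp2} completes the proof.
\end{proof}

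\begin{expl}\label{fail}
Some bound on $\ca h$ is needed, even if $\omega=\kappa=0$. Let $n=N=1$, $A=0$,
$\tau_0=0$ and $1<\alpha\tau<2$. Then $y(k\tau)=(1-\alpha\tau)^k\to0$. Take
$g=0$ and $f=-\phi(t)x$, where $\phi$ is $\tau$-periodic, equal to $j^2$ on
$[0,1/j)$ and to $0$ on $[1/j,\tau)$. Assumption \ref{A1} holds for every $p$.
Over one period $x$ is multiplied by
\[
e^{-j}-\alpha\int_0^\tau\exp\Big(-\int_s^\tau\phi\,dv\Big)ds,
\]
which tends to $-\alpha\tau$ as $j\to\infty$. So the DCSDS is unstable for
large $j$.
\end{expl}

\section{Control of Highly Nonlinear Systems}\label{s4}

We now drop Assumption \ref{A2} and impose only \eqref{khas}.

\begin{assp}\label{A3}
Assumption \ref{A1} holds, and $D(x,i,t)\ge\bar B|x|^\theta$ for some
$\bar B>0$ and $\theta>2$.
\end{assp}

\subsection{Moment Estimates}

A Halanay-type argument shows that high moments decay at least as fast as low
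ones.

\begin{lem}\label{upgrade}
Let Assumption \ref{A3} hold, and let $0\le\nu\le p$ and $\zeta\ge0$. If
$\E|x(t)|^\nu=O(e^{-\zeta t})$, then $\E|x(t)|^q=O(e^{-\zeta t})$ for all
$q\in[\nu,p]$. If $\zeta>0$, then also
\begin{equation}\label{Hinf}
\int_0^\infty\E|x(t)|^{p+\theta-2}dt<\infty .
\end{equation}
In particular, taking $\nu=\zeta=0$, we always have $\cL_q\le0$ for $q\le p$.
\end{lem}

\begin{proof}
For each $M_1>0$ there is $M_2$ with
$c_0|x|^p-p\bar B|x|^{p+\theta-2}\le M_2|x|^\nu-M_1|x|^p$ on $\RR^n$. By
\eqref{itop}, for $t\ge t_0\ge0$,
\begin{equation}\label{halanay}
\E|x(t)|^p\le e^{-M_1(t-t_0)}\E|x(t_0)|^p
+\int_{t_0}^te^{-M_1(t-s)}\,\E\big[M_2|x(s)|^\nu+|x(\delta(s))|^p\big]ds .
\end{equation}
Take $t_0=0$ and $M_1=\zeta+2e^{\zeta h}$. The function
$\phi(t)=\sup_{s\le t}e^{\zeta s}\E|x(s)|^p$ is finite by Lemma \ref{apriori}
and satisfies $\phi\le C+\phi/2$. This settles $q=p$, and
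$|x|^q\le|x|^\nu+|x|^p$ gives the other orders. Integrating \eqref{itop} now
gives \eqref{Hinf}.
\end{proof}

For the comparison principle, only the rotation at the origin now matters. Put
\[
\omega_0=\limsup_{x\to0}\ \sup_{i,t}\frac{|f^\perp(x,i,t)|}{|x|},
\]
which is finite by the local Lipschitz condition.

\begin{lem}\label{nogrowth}
Let Assumption \ref{A3} hold with $p>2$, and let $c>\omega_0^2/2$. There is
$h_0>0$, independent of $\Gamma$ and of the initial data, such that
$\ep\le1/16$ and \eqref{comp} hold whenever $2\le q<p$ and $h\le h_0(p-q)$.
\end{lem}

\begin{proof}
We modify the proof of Theorem \ref{comparison}, assuming $h\le1$ and
$\ep\le1/16$. The constants below do not depend on $h$, $q$, $x_0$ or the path
of $r$. Fix $\omega>\omega_0$ and $\eta,\rho_0,\rho_1$ with
$(1+\eta)^3\omega^2/(2\gamma)<c$. Since $k_2<k_0$, there is $k_3>0$ such that
$\rho_1(Q_2-Q_1)<k_3|X|^2$ for all $X\ne0$ and all $Y$. Choose $R\ge1$ so large
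that $2\bar bk_3\le\bar BR^{\theta-2}$ for all $h\le1$. On the ball
$|x|\le2R$, Assumption \ref{A2} holds with this $\omega$ and some $\kappa$.
Indeed, near the origin this follows from $\omega>\omega_0$, and on the rest of
the ball $f$ is bounded and $D$ is bounded away from zero.

Let $\chi$ be smooth with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on
$[2,\infty)$. Put $\psi(x)=\chi(|x|/R)|x|^2$ and $P(t)=\psi(x(t))/y(t)^2$. In
\eqref{H} replace $\rho\Psi$ by
\[
(\rho Q_1)\wedge(\rho Q_2-k_3P).
\]
The first entry is the minimum only if $Q_1\le Q_2$ and $|x|<2R$, and then
\eqref{ZF} holds as before. For the second entry $Z=k_1X$ is orthogonal to
$F^\perp$, so \eqref{ZF} holds everywhere with $Q_2$ in place of $\Psi$. Thus
\eqref{dH} remains true, with the extra term $-k_3\,dP$ at the times when the
second entry is the smaller one.

The function $\psi$ vanishes for $|x|\le R$, its gradient is a bounded multiple
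of $x$, and its Hessian is bounded. For $|x|\ge R$ we have
$\bar BR^{\theta-2}|X|^2\le\cD$. So the drift of $P$ is bounded in absolute
value by
\[
C\,1_{\{|x|\ge R\}}\big(\cE+|G|^2+|X|^2+b|X||\Delta|\big)
\le C\big(\cD+|G|^2+\mu|\Delta|^2\big),
\]
and its diffusion coefficient is bounded by $C|X||G|$. The estimates for $W$
change as follows.
\begin{itemize}
\item The bound \eqref{Wlow} loses at most $C\ep|X|^2$, and \eqref{Sigma} gains
at most $C\ep|X||G|$.
\item The bound \eqref{terminal} loses $k_3P$. This adds at most
$\mu k_3P\le\cD$ to the drift in \eqref{dW}.
\item The term $dP$ adds at most $C\ep(\cD+|G|^2+\mu|\Delta|^2)$ to that drift.
\item Each $H_v$ starts from a nonpositive value. So $W(0)\le|x_0|^2$, and the
only jumps of $W$ are downward jumps at the observation times.
\end{itemize}
Recall that $\sigma=\rho_1L\ep$. After the It\^o correction of Step 4 is
included, the coefficients of $w\cD$, $w|G|^2$ and $\mu|\Delta|^2$ are at most
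\[
-1+C\ep,\qquad -(p-q)+C\ep,\qquad -(\rho_0-1)+C\ep .
\]
They are nonpositive if $h\le h_0(p-q)$ with $h_0$ small. Step 4 then gives
\eqref{comp} with the constant $(1+C\ep)(1+\eta)^3\omega^2/(2\gamma)$, which is
at most $c$ if $h_0$ is small.
\end{proof}

\subsection{Stabilization}

We can now state our main result.

\begin{thm}\label{main}
Let Assumption \ref{A3} hold with $p>2$.
\begin{enumerate}
\item[(i)] If $\pi\alpha>\pi A$, there is $h^*>0$, depending on $\Gamma$ only
through $\pi$, with the following property. For $\tau+\tau_0\le h^*$, DCSDS
\eqref{dcsds} is exponentially stable almost surely and in $q$th moment for
every $q\in(0,p]$, and \eqref{Hinf} holds. Under Assumption \ref{A2}, the
explicit condition \eqref{crit} suffices.
\item[(ii)] As $h\to0$, uniformly in the initial data and in $q\in(0,p]$,
\begin{gather*}
\cL\le\pi A-\pi\alpha+\Big(\tau_0+\frac\tau2\Big)
\sum_i\pi_i\alpha_i(A_i-\alpha_i)+O(h^2)\quad\text{a.s.},\\
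\cL_q\le\min_{0\le\nu\le q}\bar\Lambda(\nu)+O(h).
\end{gather*}
\item[(iii)] Suppose that the hypotheses of Theorem \ref{comparison} or of
Lemma \ref{nogrowth} hold with the order $\bar q\in[2,p)$ and the constant $c$.
Then
\[
\cL\le\lambda_c\quad\text{a.s.},\qquad
\cL_q\le\inf_{0\le\nu\le q\wedge\bar q}\Lambda_c(\nu)\quad(0<q\le p).
\]
If $\lambda_c<0$, all the stability conclusions of (i) hold.
\end{enumerate}
\end{thm}

\begin{proof}
The bounds in (iii) follow from \eqref{basic} and Lemma \ref{upgrade}. If
$\lambda_c<0$, then $\Lambda_c(\nu)<0$ for all small $\nu>0$ by Lemma
\ref{exponents}. Hence every $\cL_q$ is negative, and Lemma \ref{upgrade} gives
\eqref{Hinf}.

For (i), fix $c>\omega_0^2/2$ and $\bar q=2$. By \eqref{lambound},
$\lambda_c<0$ for small $h$, so (iii) applies. Under Assumption \ref{A2} use
Theorem \ref{explicit} instead. For (ii), apply (iii) with $\bar q=p-h/h_0$,
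and use \eqref{exp1}, \eqref{exp2} and the smoothness of $\bar\Lambda$.
\end{proof}

We next prove matching lower bounds.

\begin{thm}\label{lower}
Let $\ep\le1/16$ and $20\bar Ah\le1$. Take $f=A_ix-\bar B|x|^{\theta-2}x$ and
$g=0$. Then $\cL\ge\lambda_0\wedge0$ a.s.\ for all small $x_0\ne0$, and
\[
\sup_{x_0}\cL_q\ge\inf_{0\le\nu\le q}\Lambda_0(\nu)\qquad(q>0).
\]
\end{thm}

\begin{proof}
The solution stays on a line, so let $n=1$ and $x_0>0$. Put
$\phi=\bar Bx^{\theta-2}$ and assume $\phi(0)\le1/(20h)$. While $x>0$ we have
$\dot x\le(\bar A-\phi)x$, so $\phi\le1/(20h)$. Lemma \ref{positive} with
$\tilde a=a-\phi$ shows that $x$ stays positive, that $\log x$ has a bounded
derivative, and that
\begin{equation}\label{close}
\Big|\log\frac{x(t)}{x_0y(t)}\Big|\le2\bar B\int_0^tx^{\theta-2}ds .
\end{equation}
On the event $\cL<0$ the right side is bounded, so $\cL=\lambda_0$ there. This
proves the first assertion. If $\lambda_0\ge0$, then
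$\cL_q\ge0=\Lambda_0(0)$, since otherwise the Borel--Cantelli lemma would give
$\cL<0$.

Now let $\lambda_0<0$. We use Cram\'er's change of measure. With $S=\log y$ and
$T\in\tau\mathbb N$, $T\ge3\tau$, put
\[
\xi_j=S^{jT}(T)+C_0,\qquad \Xi_k=\sum_{j<k}\xi_j,\qquad
\varphi(\nu)=\log\E\big[e^{\nu\xi_0}1_{\{r(T)=i_0\}}\big].
\]
By \eqref{blocks} and the Markov property,
$e^{T'\Lambda_0(\nu)}\le e^{\nu C_0}\max_i\E_ie^{\nu S(T')}$ for $T'=T-2\tau$.
With probabilities bounded away from zero, the chain reaches the maximizing
state at time $\tau$ and returns to $i_0$ during the last period. Hence
\eqref{add} gives
\begin{equation}\label{phi}
\varphi(\nu)\ge T\Lambda_0(\nu)-C\qquad(0\le\nu\le q),
\end{equation}
with $C$ independent of $T$. For large $T$ we have
$\varphi'(0)=\E[\xi_0\mid r(T)=i_0]<0$, since $S(T)/T\to\lambda_0$ in $L^1$. By
continuity there is $\nu\in[0,q]$ with $\varphi'(\nu)<0$ and
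$(q-\nu)\varphi'(\nu)\ge-1$.

Let $\tilde\PP$ make the pieces of $r$ on the intervals $[jT,(j+1)T]$
independent, each with density
$e^{\nu\xi_0-\varphi(\nu)}1_{\{r(T)=i_0\}}$ with respect to the law of the
first piece. Under $\tilde\PP$ we have $\Xi_k/k\to\varphi'(\nu)<0$, and
$\Xi_k-2kC_0\le S(kT)\le\Xi_k$ by \eqref{blocks}. So there is $K$ such that the
events
\[
\Omega_k=\Big\{\int_0^{kT}y^{\theta-2}ds\le K,\quad
\Xi_k\ge k(\varphi'(\nu)-1)\Big\}
\]
satisfy $\tilde\PP(\Omega_k)\ge1/2$ for large $k$. Take $x_0$ so small that
also $2\bar B(ex_0)^{\theta-2}K<1$. By \eqref{close} and continuity,
$e^{-1}\le x/(x_0y)\le e$ on $[0,kT]$ on the event $\Omega_k$. Therefore
\[
\E\,x(kT)^q\ge\Big(\frac{x_0}e\Big)^q\,
\tilde\E\big[e^{qS(kT)-\nu\Xi_k+k\varphi(\nu)}1_{\Omega_k}\big]
\ge\frac12\Big(\frac{x_0}e\Big)^qe^{k(\varphi(\nu)-1-q-2qC_0)} .
\]
By \eqref{phi}, $\cL_q\ge\inf_{[0,q]}\Lambda_0-C/T$ for this $x_0$. Let
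$T\to\infty$.
\end{proof}

Combining Theorems \ref{main} and \ref{lower} gives the exact answer for scalar
systems.

\begin{cor}\label{exact}
Let $n=1$, $2\le q<p$ and $20\bar Ah\le1$, and let \eqref{range} hold with
$\kappa=0$. Consider all systems that satisfy \eqref{khas} with given
constants, and all $x_0$. Then
\[
\sup\cL_q=\inf_{0\le\nu\le q}\Lambda_0(\nu).
\]
All these systems are exponentially stable, almost surely or in $q$th moment,
if and only if $\lambda_0<0$. In that case the largest sample exponent is
$\lambda_0$.
\end{cor}

In every dimension, Theorem \ref{lower} shows that the moment bound in Theorem
\ref{main}(ii) is attained up to its error term, and so is the sample bound
when it is negative. By \eqref{exp1}, the class \eqref{khas} is not stabilized
for small $h$ if $\pi\alpha<\pi A$. In the critical case $\pi\alpha=\pi A$, it
is stabilized for all small $h>0$ if $\sum_i\pi_i\alpha_i(A_i-\alpha_i)<0$, and
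for no small $h$ if this sum is positive.

\subsection{General Feedback}\label{s43}

Finally, let $u$ be any globally Lipschitz feedback. No relation between $u$
and the constants $A_i$ is required. We follow the finite-horizon method of
\cite{Mao13,Hu}, with stopping times as in \cite{Sun}. The additional point is
that dissipation alone contracts large states, so the comparison with
\eqref{csds} is needed only on a bounded set.

\begin{thm}\label{general}
Let Assumption \ref{A3} hold with $p\ge2$. Suppose that there are
$\nu\in(0,p]$ and $M_0,\zeta>0$ such that the solutions of \eqref{csds} satisfy
\[
\E|z(t)|^\nu\le M_0|z(t_0)|^\nu e^{-\zeta(t-t_0)}\qquad(t\ge t_0\ge0)
\]
for all nonrandom $(z(t_0),r(t_0))$. Then for each $\zeta'\in(0,\zeta)$ there
is $h^*>0$ such that, for $h\le h^*$ and all initial data, DCSDS \eqref{dcsds}
satisfies \eqref{Hinf} and
\[
\cL\le-\zeta'/\nu\quad\text{a.s.},\qquad \cL_q\le-\zeta'\quad(\nu\le q\le p).
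\]
\end{thm}

\begin{proof}
By the Jensen inequality we may decrease $\nu$ and $\zeta$ slightly and in
proportion, so assume $\nu<p$. Let $h\le1$ and
$\xi(t)=\sup_{t-1\le s\le t}|x(s)|$. Fix $t_0$, and write
$\E_0=\E(\cdot\mid\mathcal F_{t_0})$ and $\xi=\xi(t_0)$. We may assume $\xi>0$.
Let $z$ solve \eqref{csds} with $z(t_0)=x(t_0)$. Integrating the tail bound of
Lemma \ref{apriori} gives a constant $C_1$ such that, for $t\ge t_0$,
\begin{gather}
\E_0\,\xi(t+1)^\nu\le C_1\Big(\sup_{t-1\le s\le t}\E_0|x(s)|^p\Big)^{\nu/p},
\label{weak}\\
\E_0\sup_{t\le s\le t+1}|z(s)|^\nu\le C_1\E_0|z(t)|^\nu
\le C_1M_0e^{-\zeta(t-t_0)}\xi^\nu .\label{zdecay}
\end{gather}
Fix $T\ge3$ with $2^{\nu+1}C_1M_0e^{-\zeta(T-1)}\le e^{-\zeta'T}$. We claim
that, for small $h$,
\begin{equation}\label{contract}
\E_0\,\xi(t_0+T)^\nu\le e^{-\zeta'T}\xi^\nu .
\end{equation}

Apply \eqref{halanay} conditionally, with $0$ in place of $\nu$. With Lemma
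\ref{apriori} it gives
\[
\E_0|x(t)|^p\le\Big(e^{-M_1}+\frac{C_T+1}{M_1}\Big)\xi^p+\frac{M_2}{M_1}
\qquad(t_0+1\le t\le t_0+T).
\]
Choose first $M_1$ and then $R$ large, both independent of $h$ and $t_0$. By
\eqref{weak}, \eqref{contract} then holds whenever $\xi\ge R$.

Now let $\xi<R$. For $R_1>1$ let $\varsigma$ be the first time after $t_0$ at
which $|x|\vee|z|=R_1\xi$. By Lemma \ref{apriori}, the event
$\varsigma\le t_0+T$ has conditional probability at most $2C_TR_1^{-p}$. Before
$\varsigma$ both processes lie in the ball of radius $R_1R$. So their
coefficients have a Lipschitz constant $C$ and are bounded by $C\xi$, where $C$
depends on $R_1$ but not on $h$, $t_0$ or $\xi$. For $t\ge t_0+h$ it follows
that
\[
\E_0\big[1_{\{t<\varsigma\}}|x(t)-x(\delta(t))|^2\big]\le Ch\xi^2,
\]
and the event $r(t)\ne r(\delta(t))$ has conditional probability at most $Ch$.
Hence
\[
\E_0\int_{t_0}^{(t_0+T)\wedge\varsigma}
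\big|u(x(\delta(t)),r(\delta(t)),t)-u(x(t),r(t),t)\big|^2dt\le Ch\xi^2 .
\]
The Doob and Gronwall inequalities give
$\E_0\sup_{t_0\le t\le(t_0+T)\wedge\varsigma}|x-z|^2\le Ch\xi^2$. As $R_1$ is
arbitrary, $V=\xi^{-1}\sup_{t_0\le t\le t_0+T}|x-z|$ tends to $0$ in
conditional probability as $h\to0$, uniformly in $t_0$ and in the past. By
Lemma \ref{apriori}, the conditional probability of $V>v$ is uniformly
$O(v^{-p})$. Since $\nu<p$, we get $\E_0V^\nu\to0$ uniformly. Choose $h^*$ so
that $2^{\nu+1}\E_0V^\nu\le e^{-\zeta'T}$ for $h\le h^*$. With \eqref{zdecay}
this proves \eqref{contract}.

Iterating \eqref{contract} and using Lemma \ref{apriori} once more, we obtain
\[
\E\sup_{kT\le t\le(k+1)T}|x(t)|^\nu\le C|x_0|^\nu e^{-\zeta'kT}.
\]
The Borel--Cantelli lemma and Lemma \ref{upgrade} complete the proof.
\end{proof}

\section{Examples}\label{s5}

In both examples $n=1$, so that $\omega=\kappa=0$, and
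\[
\Gamma=\begin{pmatrix}-10&10\\20&-20\end{pmatrix},\qquad \pi=(2/3,1/3).
\]

\begin{expl}
The system in \cite[Section 5]{LMMY} is
\[
f(x,1,t)=x-3x^3,\quad g(x,1,t)=|x|^{3/2},\quad
f(x,2,t)=x-2x^3,\quad g(x,2,t)=x .
\]
We keep the constants used there: $p=7$, $\theta=4$, $\bar B=1.5$ and
$A=(2.5,4)$, so that $\pi A=3$. Condition \eqref{crit} becomes
\[
18\,\ca he^{4h}\le5/7,\qquad e^{-4h}\pi\alpha>3 .
\]
Under it, Theorem \ref{main} gives exponential stability in all moments up to
order $7$, together with $\int_0^\infty\E|x(t)|^9dt<\infty$ and
$\cL\le3-e^{-4h}\pi\alpha$ a.s.

\underline{Case 1.} Let $\alpha=(6,6)$. Every $h\le6.4\times10^{-3}$ is
admissible and gives $\cL\le-2.84$. In \cite{LMMY} the range is
$h<2.78\times10^{-4}$ and the reported bound is $\cL\le-1.9172$.

\underline{Case 2.} Let $\alpha=(9,0)$. Every $h\le4.3\times10^{-3}$ is
admissible and gives $\cL\le-2.89$. In \cite{LMMY} the range is
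$h<5.83\times10^{-6}$ and the reported bound is $\cL\le-0.2874$. Here
\[
\bar\Lambda(\nu)=\tfrac12\Big(-30-2.5\nu+\sqrt{(10-10.5\nu)^2+800}\Big),
\qquad \bar\Lambda(1.6)<-2.45 .
\]
So $\cL_q\le-2.45$ for $2\le q\le7$ and all small $h$, compared with $-0.5747$
for $q=2,4$ in \cite{LMMY}.
\end{expl}

\begin{expl}
Let $f(x,i,t)=A_ix-x^3$ and $g=0$ with $A=(1,11)$, and suppose that mode $2$
cannot be controlled. Then $\bar\Lambda(2)$ is at least the diagonal entry
$-20+22=2$. So the spectral condition of \cite{LMMY} fails for every gain
$\alpha_1$, and the linearization of \eqref{csds} is unstable in mean square.
Nevertheless, \eqref{khas} holds for every $p$. By Theorem \ref{main}, each
$\alpha_1>6.5$ makes the DCSDS exponentially stable in all moments when $h$ is
small. For $\alpha_1=9$, condition \eqref{crit} allows every
$h\le4\times10^{-3}$. By Theorem \ref{lower}, the threshold $6.5$ cannot be
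lowered.
\end{expl}

\begin{thebibliography}{99}

\bibitem{AP} O. Arino and M. Pituk, More on linear differential systems with
small delays, J. Differential Equations, 170 (2001), pp. 381--407.

\bibitem{Art} Z. Artstein, Linear systems with delayed controls: a reduction,
IEEE Trans. Automat. Control, 27 (1982), pp. 869--879.

\bibitem{BGM} J.-B. Bardet, H. Gu\'erin and F. Malrieu, Long time behavior of
diffusions with Markov switching, ALEA Lat. Am. J. Probab. Math. Stat., 7
(2010), pp. 151--170.

\bibitem{Driver} R.D. Driver, Linear differential systems with small delays,
J. Differential Equations, 21 (1976).

\bibitem{Fei} C. Fei, W. Fei, X. Mao, D. Xia and L. Yan, Stabilization of
highly nonlinear hybrid systems by feedback control based on discrete-time
state observations, IEEE Trans. Automat. Control, 65 (2020).

\bibitem{GL} I. Gy\H ori and G. Ladas, Oscillation Theory of Delay Differential
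Equations, Clarendon Press, Oxford, 1991.

\bibitem{Hu} J. Hu, W. Liu, F. Deng and X. Mao, Advances in stabilization of
hybrid stochastic differential equations by delay feedback control, SIAM J.
Control Optim., 58 (2020); arXiv:1907.12080.

\bibitem{Lan} G. Lan, F. Meng and G. Wang, Stabilization of highly nonlinear
hybrid stochastic differential delay equations by periodically intermittent
feedback controls based on discrete time observations with asynchronous
switching, arXiv:2603.18367 (2026).

\bibitem{LM} X. Li and X. Mao, Stabilisation of highly nonlinear hybrid
stochastic differential delay equations by delay feedback control, Automatica,
112 (2020), 108657.

\bibitem{LMMY} X. Li, X. Mao, D.S. Mukama and C. Yuan, Delay feedback control
for switching diffusion systems based on discrete time observations, SIAM J.
Control Optim., 58 (2020). Numbering refers to arXiv:2001.04593.

\bibitem{Mao13} X. Mao, Stabilization of continuous-time hybrid stochastic
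differential equations by discrete-time feedback control, Automatica, 49
(2013), pp. 3677--3681.

\bibitem{MY} X. Mao and C. Yuan, Stochastic Differential Equations with
Markovian Switching, Imperial College Press, 2006.

\bibitem{RY} D. Revuz and M. Yor, Continuous Martingales and Brownian Motion,
3rd edition, Springer, Berlin, 1999.

\bibitem{Shao} J. Shao, Stabilization of regime-switching processes by feedback
control based on discrete time observations, SIAM J. Control Optim., 55 (2017),
pp. 724--740.

\bibitem{SX} J. Shao and F. Xi, Stabilization of regime-switching processes by
feedback control based on discrete time observations II: State-dependent case,
SIAM J. Control Optim., 57 (2019), pp. 1413--1439.

\bibitem{Sun} K. Sun, Y. Wang, S. Zhou, W. Lin and X. Mao, High-probability
sampled-data stabilization of general nonlinear stochastic systems,
arXiv:2609.27345 (2026).

\bibitem{Wang} Y. Wang, K. Sun, S. Zhou and X. Mao, Exponential stability of
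slow--fast stochastic systems with delay, arXiv:2610.19008 (2026).

\bibitem{XM} H. Xu and X. Mao, Advances in discrete-state-feedback
stabilization of highly nonlinear hybrid systems by Razumikhin technique, IEEE
Trans. Automat. Control, 68 (2023), pp. 6098--6113.

\end{thebibliography}
\end{document}
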